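\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The heat operator on iterated edge spaces]{Sharp Mapping Properties of the Heat Operator\\ on Iterated Edge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly the power weights for which the heat operator on differential forms is uniformly bounded for small times on the weighted H\"older spaces of an incomplete edge metric. The singularities may have any depth, and there is no isospectrality, spectral gap or Witt hypothesis. We treat the Friedrichs extension and Cheeger's ideal boundary conditions. The estimates follow from Gaussian bounds whose exponents are optimal and vary along the singular strata. We also identify the space of strong continuity and obtain short-time existence for semilinear equations on forms.
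\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

An incomplete edge metric is modelled near its singular set on a bundle of cones. Bahuaud, Dryden and Vertman \cite{BDV} proved that the heat operator of such a metric is smoothing on weighted spaces of differential forms, for weights in an interval determined by the indicial roots. Their proof relies on a polyhomogeneous heat kernel, and so requires the cross-sections of the cones to be isospectral. This already excludes a cone angle that varies along the edge. Here we remove that hypothesis, allow the cross-sections to be singular themselves, and show that the resulting interval is exact, endpoints included.

We first fix the geometry. Let $\overline M$ be a compact connected $m$-dimensional manifold with corners, with interior $M$, carrying an iterated fibration structure \cite{ALMP1}, \cite[Definition 1.1]{AGR}. For $0\le b\le m-2$, the boundary hypersurfaces that fibre over a base of dimension $b$ are disjoint. We write $\partial_bM\to B_b$ for their union and its fibration, and $S_b$ for the interior of $B_b$. The fibres $F$ have dimension $f_b=m-b-1\geq1$ and are taken to be connected. Both $B_b$ and $F$ are spaces of the same kind, of smaller depth.

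Let $x_b:\overline M\to[0,1]$ be a defining function of $\partial_bM$. If $\partial_bM$ is empty we put $x_b=1$, and conditions involving that $b$ are void. Set
\[
r_{-1}=1,\qquad r_b=x_0x_1\cdots x_b,\qquad r=r_{m-2}.
\]
The defining functions are chosen so that $r_{b-1}$ is lifted from $B_b$ near $\partial_bM$. We cover a collar $\{x_b<c\}$ by finitely many product charts $U\times[0,c)\times F$ with $U\subset B_b$, and let $y_b(q)\in S_b$ be the projection of a point $q\in M$ of the collar.

\begin{defn}\label{def:metric}
A metric $g$ on $M$ is an \emph{iterated edge metric} if in each product chart $g=g_0+h$ is uniformly equivalent to
\[
g_0=g^B+r_{b-1}^2\big(dx_b^2+x_b^2\,g^F(y)\big),
\]
and $|(r\nabla)^jh|\le C_jx_b^\alpha$ for all $j\geq0$ and some fixed $\alpha\in(0,1]$. Here $g^B$ and $g^F(y)$ are iterated edge metrics on $B_b$ and $F$, that is, ordinary metrics if these are closed. The family $g^F(y)$ is smooth in $y$ up to the boundary of $B_b$, with values in the tensors having bounded edge derivatives of all orders.
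\end{defn}

In depth one, when $\overline M$ has a boundary but no corners, this covers the incomplete edge metrics of \cite{BDV} with $h$ conormal. Neither of the two feasibility conditions of that paper is imposed.

\begin{defn}
For $q\in M$ let $\mathbb B_q$ be the ball about $q$ of radius $c\,r(q)$, with normal coordinates for $r(q)^{-2}g$ and the radially parallel $g$-orthonormal frame. For real $k\ge0$, let $\|\w\|_{k,q}$ be the $C^k$ norm of the components of a $p$-form $\w$ in these coordinates, a H\"older norm if $k$ is not an integer. For $\beta=(\beta_b)$ put $x^\beta=\prod_bx_b^{\beta_b}$. The space $x^\beta C^k_e$ consists of the locally $C^k$ forms with
\[
\|\w\|_{x^\beta C^k_e}=\sup_{q\in M}x^{-\beta}(q)\,\|\w\|_{k,q}<\infty .
\]
\end{defn}

Throughout, $p$ is fixed and $\Delta$ is the Hodge Laplacian on $p$-forms, with either the Friedrichs domain or a \emph{Cheeger boundary condition} (Definition \ref{def:cheeger}). The latter class contains the absolute and relative Laplacians, defined by $d_{\max}$ and $d_{\min}$.

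On the tangent cone at $y\in S_b$, the operator $\Delta$ separates into Bessel operators, whose orders are listed in Proposition \ref{prop:model}. Let $\nu(y)>-1$ be the least order, and set
\[
\gamma(y)=\nu(y)-\frac{f_b-1}{2},\qquad \gamma_b=\inf_{y\in S_b}\gamma(y).
\]
Thus $\gamma(y)$ is the leading exponent that the boundary condition allows at $y$. For $0<\vartheta<\pi/2$, let $\Sigma_\vartheta=\{\zeta\in\mathbb C:0<|\zeta|\le1,\ |\arg\zeta|\le\vartheta\}$.

\begin{thm}\label{thm:main}
Let $g$ be any iterated edge metric. The following are equivalent.
\begin{enumerate}
\item For every $b$,
\begin{equation}\label{range}
-(f_b+1)-\gamma_b<\beta_b\le\gamma_b .
\end{equation}
\item There is $C$ such that $\|e^{-t\Delta}\w\|_{x^\beta C^0_e}\le C\|\w\|_{x^\beta C^0_e}$ for all $0<t\le1$ and $\w\in C_c^\infty\Omega^p(M)$.
\item For all real $k,n\ge0$ and all $\vartheta<\pi/2$, the heat kernel defines a holomorphic semigroup on $x^\beta C^k_e$, and
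\begin{equation}\label{main}
\|e^{-\zeta\Delta}\w\|_{x^\beta C^{k+n}_e}\le C|\zeta|^{-n/2}\|\w\|_{x^\beta C^k_e},\qquad\zeta\in\Sigma_\vartheta .
\end{equation}
\end{enumerate}
\end{thm}

For the Friedrichs extension of a feasible metric, \eqref{range} is the interval found in \cite{BDV}. The theorem shows that this interval cannot be enlarged. It also shows that the closed right endpoint survives, with no logarithmic loss, when the indicial roots vary, cross or coalesce.

The theorem rests on a pointwise bound for the heat kernel $H$. For $0<\tau\le1$ put
\[
r_b^\tau=\min(r_b,\tau),\qquad x_b^\tau=\frac{r_b^\tau}{r_{b-1}^\tau},\qquad
w_\tau(q)=\prod_b x_b^\tau(q)^{\gamma(y_b(q))},
\]
where the $b$-th factor is omitted outside the $b$-th collar. In depth one, $w_\tau=\min(1,x/\tau)^{\gamma(y)}$ near the edge.

\begin{thm}\label{thm:gauss}
Let $\zeta\in\Sigma_\vartheta$, $\tau=|\zeta|^{1/2}$ and $\sigma=\min(r,\tau)$. For all $j,l\ge0$,
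\[
\sigma(q)^j\sigma(\tilde q)^l\,\big|\nabla_q^j\nabla_{\tilde q}^lH(\zeta,q,\tilde q)\big|
\le C\tau^{-m}\,w_\tau(q)\,w_\tau(\tilde q)\,e^{-c\dist(q,\tilde q)^2/\tau^2}.
\]
The exponent cannot be replaced by a constant larger than $\gamma(y)$ in a neighbourhood of any $y\in S_b$.
\end{thm}

Strong continuity on forms was left open in \cite{BDV}. The next result settles it for weights in the open interval. Let $x^\beta\mathring C^k_e$ be the closure of $C_c^\infty\Omega^p(M)$ in $x^\beta C^k_e$.

\begin{cor}\label{cor}
Suppose that all inequalities in \eqref{range} are strict, and let $k\geq0$.
\begin{enumerate}
\item For $\w\in x^\beta C^k_e$, we have $e^{-t\Delta}\w\to\w$ in norm as $t\to0$ if and only if $\w\in x^\beta\mathring C^k_e$.
\item Let $0\le n<2$, $X=x^\beta\mathring C^{k+n}_e$ and $Y=x^\beta C^k_e$, and let $\Psi:X\to Y$ be Lipschitz on bounded sets. For each $\w_0\in X$, the problem $\partial_t\w+\Delta\w=\Psi(\w)$, $\w(0)=\w_0$, has a unique mild solution in $C([0,T];X)$ for some $T>0$.
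\end{enumerate}
\end{cor}

As an example, take $1$-forms and an edge of codimension two and positive dimension, with cone angle $2\pi a(y)$. For the absolute Laplacian, $\gamma(y)=\min(0,a(y)^{-1}-1)$. Its heat operator is therefore uniformly bounded in the supremum norm, for $t\le1$, exactly when no angle exceeds $2\pi$. For the Friedrichs extension, $\gamma=0$ for all angles.

\begin{remark}
The paper \cite{BDV} also treats algebraic boundary conditions, which are defined through expansions with constant indicial roots. We do not treat those that are neither Friedrichs nor Cheeger conditions, and we do not discuss complete edge metrics. Our spaces require edge derivatives to be bounded, while those of \cite{BDV} also require continuity up to the boundary. Away from the right endpoint, that continuity holds for $e^{-t\Delta}\w$ by \eqref{schur} below.
\end{remark}

The estimates of \cite{BDV} extend the conic results of Jeffres and Loya \cite{JL} and use the heat kernel of Mazzeo and Vertman \cite{MV}. Scalar Schauder estimates followed in \cite{BV}. Albin, Rochon and Sher \cite{ARS} allow variable indicial roots in depth one, assuming acyclic fibres and a spectral gap. Albin and Gell-Redman \cite{AGR} construct heat kernels in any depth for squares of Dirac-type operators, under a Witt assumption. For scalar operators, the closest results we know are the H\"older regularity theorem of Akutagawa, Carron and Mazzeo on stratified spaces \cite{ACM}, the maximal regularity theorem of Roidos on edges \cite{Ro}, and the weighted Gaussian bounds of Huang and Zhang on exact cones \cite{HZ}.

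We construct no parametrix. The decay of the heat kernel at each scale is governed by the ground state energy of a harmonic oscillator. This idea comes from the self-similar variables of Escobedo and Kavian \cite{EK}, as used for instance by Krej\v ci\v r\'\i k \cite{Kr}, and is close to Grigor'yan's integral maximum principle \cite{Gr}. Oscillators on stratified cones also appear in \cite{AC}. Our main step is to show that this energy is at least that of the tangent cone, up to an error summable over dyadic scales.

Section \ref{s:geom} collects geometric facts, and \S\ref{s:model} describes the boundary conditions and model operators. The bound of Theorem \ref{thm:gauss} is proved in \S\ref{s:kernel}. Theorem \ref{thm:main} and the optimality statements are proved in \S\ref{s:map}, and Corollary \ref{cor} in \S\ref{s:short}.

\section{Geometry of iterated edge metrics}\label{s:geom}

We write $\approx$ for comparability up to uniform constants. The following facts are standard consequences of Definition \ref{def:metric}, by induction on the depth; compare \cite{ALMP1,ACM}.
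\begin{itemize}
\item The metric $r^{-2}g$ has bounded geometry, and the derivatives of $\log x_b$ of positive order are bounded in it. Moreover $|dr_b|_g\le C$.
\item The completion of $(M,g)$ is obtained by collapsing the fibres, and so contains the strata $S_b$. Its balls satisfy $\vol B(q,\tau)\approx\tau^m$ for $\tau\le1$.
\item In the $b$-th collar, $\dist(q,y_b(q))\le Cr_b(q)$.
\end{itemize}
We put $\rho_q=\dist(q,\cdot)$. For $y\in S_b$ we put $R(y)=r_{b-1}(y)$. The tangent cone at $y$ is
\[
\C_y=\R^b_u\times(0,\infty)_s\times F,\qquad g_y=du^2+ds^2+s^2g^F(y),
\]
with radial function $\rho=(|u|^2+s^2)^{1/2}$.

\begin{lemma}\label{lem:chart}
For $y\in S_b$ and $R=R(y)$, the ball $\{\rho<cR\}\subset\C_y$ is identified with a neighbourhood of $y$ in $M$ on which
\begin{equation}\label{close}
|g-g_y|+r|\nabla(g-g_y)|+|\rho_y/\rho-1|\le C(\rho/R)^\alpha .
\end{equation}
There $x_b=s/R$. For $b'<b$ we have $x_{b'}\approx x_{b'}(y)$, and for $b'>b$ the function $x_{b'}$ is comparable to the corresponding defining function on $F$. The constants do not depend on $y$.
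\end{lemma}

\begin{proof}
In a product chart take $s=Rx_b$, and let $u$ be normal coordinates for $g^B$ at $y$. The metric $g^B$ has bounded geometry at scale $R$, and a $g^B$-ball of radius $|u|$ has size $O(|u|/R)$ in smooth coordinates on $B_b$. Hence $g^B$, $r_{b-1}$ and $g^F$ differ from their values at $y$ by relative errors $O(|u|/R)$, while $h=O((s/R)^\alpha)$. Applying $r\nabla$ to these errors gives $O((\rho/R)^\alpha)$, since $r\le Cs$. The bound for $\rho_y$ follows by comparing lengths of curves.
\end{proof}

For a multi-index $I=(i_b)$ of nonnegative integers, let
\[
E_I^\tau=\{2^{-i_b-1}<x_b^\tau\le2^{-i_b}\text{ for all }b\}.
\]

\begin{lemma}\label{lem:vol}
For all $q$ and $\tau\le1$,
\[
\vol\big(E^\tau_I\cap B(q,\tau)\big)\le C\tau^m\prod_b2^{-i_b(f_b+1)}.
\]
In particular, $\int_{B(q,\tau)}\prod_b(x_b^\tau)^{a_b}\le C\tau^m$ if $a_b>-(f_b+1)$ for all $b$.
\end{lemma}

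\begin{proof}
Put $\tau_b=2^{-i_0-\dots-i_b}\tau$ and $\tau_{-1}=\tau$, so that $r_b^\tau\approx\tau_b$ on $E_I^\tau$. We claim that the part of $E_I^\tau$ in a ball of radius $\tau_{b-1}$ is covered by $C2^{bi_b}$ balls of radius $\tau_b$.

For bounded $i_b$ this is volume doubling. For large $i_b$, the function $x_b\le x_b^\tau$ is small on $E_I^\tau$, and there $r_b\approx\tau_b$ and $r_{b-1}\ge c\tau_{b-1}$. By doubling we may assume that our ball lies in one chart of Lemma \ref{lem:chart}. The set to be covered then lies in $\{|u|\le C\tau_{b-1},\ s\le C\tau_b\}$, which proves the claim.

Iterating gives $C\prod_b2^{bi_b}$ balls of volume at most $C\tau_{m-2}^m$. Since $m-b=f_b+1$, the lemma follows.
\end{proof}

\section{Hodge Laplacian and boundary conditions on the tangent cone}\label{s:model}

Let $D=d+d^t$ be the Gauss--Bonnet operator. Norms without a subscript are $L^2$ norms. The Friedrichs extension is the operator of the closure of $Q(\w)=\|D\w\|^2$ on $C_c^\infty\Omega^p(M)$. An \emph{ideal boundary condition} is a closed graded extension $d$ with $d_{\min}\subset d\subset d_{\max}$ and $d^2=0$ \cite{Ch1,BL}. Its Laplacian is the operator of $Q(\w)=\|d\w\|^2+\|d^*\w\|^2=\|D\w\|^2$ on $\D(d)\cap\D(d^*)$.

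Write $f=f_b$. Let $d_F$ be an ideal boundary condition on $F$ with discrete spectrum. Let $W$ be a subspace of its cohomology in degree $f/2$, represented by harmonic forms, with $W=0$ if $f$ is odd. The Hodge decomposition of $F$ splits the de Rham complex of the cone over $F$ into complexes of ordinary differential operators in $s$. There is one for each coexact eigenform and one for each harmonic form.

Each of these complexes has a unique ideal boundary condition, except those coming from harmonic forms of degree $f/2$. For these we take the maximal extension on $W$ and the minimal one on $W^\perp$. The tensor product with the de Rham complex of $\R^b$ is an ideal boundary condition $d_y$ on $\C_y$.

\begin{defn}\label{def:cheeger}
An ideal boundary condition $d$ on $M$ is a \emph{Cheeger boundary condition} if the following hold.
\begin{enumerate}
\item Its domain is preserved by multiplication with Lipschitz functions.
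\item To each product chart there corresponds a pair $(d_F,W)$ such that, for each $y$ in that chart, $\D(d)$ and $\D(d_y)$ have the same elements supported in a fixed fraction of the ball of Lemma \ref{lem:chart}.
\end{enumerate}
\end{defn}

Both $d_{\max}$ and $d_{\min}$ are of this type. For $d_{\max}$ one takes $d_F=d_{\max}$ and $W$ the whole space, and for $d_{\min}$ one takes $d_F=d_{\min}$ and $W=0$. The discreteness of the spectrum and the splitting of these two complexes on the cone are proved in \cite{AC}, following \cite{Ch1,Ch2}. For tensor products see \cite{BL}. In depth one, further examples come from flat subbundles of the middle cohomology of the fibres \cite{ALMP2}.

Let $Q_y$ and $\Delta_y$ be the form and operator on $\C_y$, for $d_y$ or for the Friedrichs condition as the case may be. We extend sections of $\Lambda^pT^*\C_y$ from $\{u=0,s=1\}\cong F$ by parallel transport in $u$ and $s$. The next statement is Cheeger's separation of variables \cite{Ch2}.

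\begin{prop}\label{prop:model}
There are an orthonormal basis $(\varphi_j)$ of the $L^2$ sections over $F$ and numbers $\nu_j>-1$, tending to infinity, with the following property. For $\w=\sum_js^{\nu_j-(f-1)/2}v_j(u,s)\varphi_j$,
\begin{equation}\label{bessel}
\|\w\|^2=\sum_j\int|v_j|^2s^{2\nu_j+1}ds\,du,\qquad
Q_y(\w)=\sum_j\int|\nabla v_j|^2s^{2\nu_j+1}ds\,du,
\end{equation}
and $\D(Q_y)$ consists of the forms for which both sums are finite.

In the Friedrichs case $\nu_j\ge0$, and the $\nu_j^2$ are the eigenvalues of the Friedrichs extension of the tangential operator $A$ of \cite[\S3]{BDV}.

In the Cheeger case, put $a_\ell=(f-1)/2-\ell$, and $\mu=(\lambda+a_\ell^2)^{1/2}$ for an eigenvalue $\lambda>0$. The $\nu_j$ are the entries of the following table in the cone degrees $p-b,\dots,p$:
\[
\begin{array}{l|ccc}
\ell\text{-form on }F&\text{degree }\ell&\text{degree }\ell+1&\text{degree }\ell+2\\\hline
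\text{coexact, eigenvalue }\lambda&\mu&\mu-1,\ \mu+1&\mu\\
\text{harmonic, }\ell\ne f/2&|a_\ell|&|a_\ell+1|&\\
\text{in }W&-1/2&1/2&\\
\text{in }W^\perp&1/2&-1/2&
\end{array}
\]
\end{prop}

\begin{proof}
We recall the computation. After the unitary rescaling by $s^{f/2}$, the Laplacian is $-\partial_s^2+s^{-2}(A-1/4)+\Delta_{\R^b}$. We have $A\ge0$, because $Q_y\ge0$ and the constant in Hardy's inequality is sharp. The Friedrichs form domain of $A$ lies in that of the absolute Laplacian of $F$, so its spectrum is discrete. Expanding in eigenforms gives the Friedrichs case.

For a harmonic $\ell$-form, $d$ acts as $\partial_s+(\ell-f/2)/s$, which gives the last three rows. For a coexact form, use a suitable constant orthonormal basis in degree $\ell+1$. The components of the two differentials are then multiples of $\partial_s+(\mu-\frac12)/s$, $\partial_s-(\mu+\frac12)/s$ and their adjoints. These two operators send $\sqrt sJ_\mu(\xi s)$ to $\pm\xi\sqrt sJ_{\mu\mp1}(\xi s)$. Hence Hankel transforms of the listed orders diagonalize the complex.
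\end{proof}

We have $\nu(y)=\min_j\nu_j$. The function $e^{-\rho^2/8}$ is the positive ground state of $\int(|\nabla v|^2+\rho^2|v|^2/16)s^{2\nu+1}$, with eigenvalue $(2\nu+2+b)/4$. By dilation, for every $\tau>0$,
\begin{equation}\label{oscmodel}
\tau^2Q_y(\w)+\frac{\|\rho\w\|^2}{16\tau^2}\ge\kappa_y\|\w\|^2,\qquad
\kappa_y=\frac m4+\frac{\gamma(y)}2 .
\end{equation}

\emph{The numbers $\nu(y)$ lie in a compact subset of $(-1,\infty)$.} For the upper bound, test \eqref{oscmodel} on a fixed compactly supported form. For the lower bound, the metrics $g^F(y)$ in a product chart are uniformly equivalent, so the positive eigenvalues of $d_F^*d_F$ are bounded away from zero.

In all cases $\D(Q)$ is preserved by real Lipschitz functions $\psi$, and $D(\psi\w)=\psi D\w+\operatorname{cl}(d\psi)\w$ with Clifford multiplication $\operatorname{cl}$. Therefore
\begin{equation}\label{ims}
\begin{aligned}
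\re Q(\w,\psi^2\w)&=Q(\psi\w)-\big\||d\psi|\w\big\|^2,\\
Q(\psi\w)^{1/2}&\le\|\psi\|_\infty Q(\w)^{1/2}+\big\||d\psi|\w\big\|.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:fried}
Let $v$ be supported in a part of the chart at $y$ where the right side of \eqref{close} is at most $\delta\le1$. Suppose that $Dv$ and $v/r$ lie in $L^2$. Then $v$ belongs to the Friedrichs form domains of both $g$ and $g_y$, and
\[
Q_y(v)^{1/2}\le Q(v)^{1/2}+C\delta\big(Q(v)^{1/2}+\|v/r\|\big).
\]
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty$. The two Gauss--Bonnet operators applied to $v$ differ by at most $C\delta(|\nabla v|+|v|/r)$. The curvature is $O(r^{-2})$, so the Weitzenb\"ock formula gives $\|\nabla v\|^2\le Q(v)+C\|v/r\|^2$. This proves the inequality for such $v$. A general $v$ is a limit of such forms in the norm $\|Dv\|+\|v/r\|$, by cutting off with functions of $r$ and mollifying.
\end{proof}

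\section{Gaussian bounds for the heat kernel}\label{s:kernel}

\subsection{Reduction to a harmonic oscillator}\label{ss:osc}

For $q$ in the completion of $M$ and $\tau>0$, define
\[
N_{q,\tau}(\w)^2=\tau^2Q(\w)+\frac{\|\rho_q\w\|^2}{16\tau^2},\qquad
\kappa(q,\tau)=\inf_{\|\w\|=1}N_{q,\tau}(\w)^2 .
\]
By the triangle inequality,
\begin{equation}\label{centre}
\big|\kappa(q,\tau)^{1/2}-\kappa(q',\tau)^{1/2}\big|\le\dist(q,q')/4\tau .
\end{equation}
For $0<\eta\le1$ we measure the deficit with respect to \eqref{oscmodel} by
\[
\Omega_b(\eta)=\sup\big\{(\kappa_y-\kappa(y,\tau))_+:y\in S_b,\ \tau\le\eta R(y)\big\},\qquad
I_b(\eta)=\int_0^\eta\Omega_b(\ell)\frac{d\ell}{\ell}.
\]
The function $\Omega_b$ is bounded and nondecreasing.

In the Friedrichs case we shall also use $Q^\eps(\w)=Q(\w)+\eps\|\w/r\|^2$ for $0<\eps\le1$. We mark the associated objects with $\eps$, but keep $\kappa_y$, $\gamma$ and $w_\tau$ unchanged. The following lemma and its proof hold for $Q^\eps$, with constants independent of $\eps$.

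\begin{lemma}\label{lem:osc}
For $q\in M$, $\tau\le1$ and $\sigma=\min(r(q),\tau)$,
\[
\sigma^j\big\|e^{\rho_q^2/16\tau^2}\nabla_q^jH(\tau^2,q,\cdot)\big\|
\le C_j\tau^{-m/2}w_\tau(q)\prod_{b:\,r_b(q)<\tau}e^{2I_b(\eta_b)},
\]
where $\eta_b=\min(1,\tau/r_{b-1}(q))$.
\end{lemma}

\begin{proof}
Let $\w(t)=e^{-(t-\sigma^2)\Delta}\w_0$ and $v(t)=e^{\rho_q^2/8t}\w(t)$ for $t\geq\sigma^2$. By \eqref{ims} and $|d\rho_q|\le1$,
\[
\frac12\frac d{dt}\|v\|^2\le-\frac{\|\rho_qv\|^2}{8t^2}-Q(v)+\frac{\|\rho_qv\|^2}{16t^2}
\le-\frac{\kappa(q,\sqrt t)}t\|v\|^2 .
\]
Take $\w_0$ supported in $B=B(q,c\sigma)$, and let $t'\in[\tau^2-\sigma^2/2,\tau^2]$. Then $t'+\sigma^2\in[\tau^2,2\tau^2]$. Since $\kappa\ge0$, integration gives
\[
\big\|e^{\rho_q^2/16\tau^2}e^{-t'\Delta}\mathbf 1_B\big\|_{L^2\to L^2}\le Ce^{-2J},\qquad
J=\int_\sigma^\tau\kappa(q,\ell)\frac{d\ell}\ell .
\]
Take adjoints, and apply interior parabolic estimates on $B\times[\tau^2-\sigma^2/2,\tau^2]$. These are uniform by bounded geometry. They bound the left side of the asserted inequality by $C_j\sigma^{-m/2}e^{-2J}$.

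Now split $[\sigma,\tau]$ into the intervals $[r_b^\tau(q),r_{b-1}^\tau(q)]$, of logarithmic length $-\log x_b^\tau(q)$. The interval is a point if $r_b(q)\ge\tau$. Its logarithmic length is bounded if $q$ is outside the $b$-th collar, and there we use $\kappa\geq0$. In the remaining case let $y=y_b(q)$, so that $R(y)=r_{b-1}(q)$. By \eqref{centre} and the boundedness of $\kappa_y$,
\[
\kappa(q,\ell)\ge\kappa_y-\Omega_b(\ell/R(y))-Cr_b(q)/\ell
\]
on this interval. Its contribution to $J$ is thus at least $-\kappa_y\log x_b^\tau(q)-I_b(\eta_b)-C$. The lemma follows, because $2\kappa_y=m/2+\gamma(y)$ and $\prod_bx_b^\tau(q)=\sigma/\tau$.
\end{proof}

\subsection{Comparison with the tangent cone}

It remains to show that the integrals $I_b$ are finite.

\begin{prop}\label{prop:key}
There are $\theta>0$ and $C$ such that $\Omega_b(\eta)\le C\eta^\theta$ for all $b$ and all $\eta\le1$.
\end{prop}

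\begin{proof}
Fix $y\in S_b$ and $\tau$ with $\eta=\tau/R(y)$ small. Put $\Lambda=\eta^{-\theta}$, where $\theta\le\alpha/4$ will depend only on $m$ and $\alpha$. On $\{\rho\le4\Lambda\tau\}$, the right side of \eqref{close} is $O(\eta^{\alpha/2})$, and in particular $O(\Lambda^{-2})$. So it is immaterial below whether $L^2$ norms on this set refer to $g$ or to $g_y$.

Let $\chi$ be a cutoff function of $\rho$, equal to $1$ for $\rho\le\Lambda\tau$ and to $0$ for $\rho\ge2\Lambda\tau$, with $|d\chi|\le C/\Lambda\tau$. For $K\geq1$ consider the following statement.

\medskip
\noindent$(T_K)$ \emph{For every $\w\in\D(Q)$ with $\|\w\|^2+\tau^2Q(\w)\le1$ there is $\tilde\w\in\D(Q_y)$, supported in $\{\rho\le4\Lambda\tau\}$, such that}
\[
\|\tilde\w-\chi\w\|\le CK\Lambda^{-2},\qquad
\tau Q_y(\tilde\w)^{1/2}\le\tau Q(\w)^{1/2}+CK\Lambda^{-1}.
\]

Suppose that $(T_K)$ holds. Let $\|\w\|=1$ and $N_{y,\tau}(\w)^2\le\kappa_y$, and apply $(T_K)$ after a bounded normalization. We have $\|(1-\chi)\w\|\le C/\Lambda$, and hence
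\[
\|\tilde\w\|\ge1-CK/\Lambda,\qquad\|\rho\tilde\w\|/\tau\le\|\rho_y\w\|/\tau+CK/\Lambda.
\]
Applying \eqref{oscmodel} to $\tilde\w$ gives $\kappa_y^{1/2}\le N_{y,\tau}(\w)+CK/\Lambda$. Thus
\begin{equation}\label{deficit}
(T_K)\quad\Longrightarrow\quad\kappa_y-\kappa(y,\tau)\le CK\eta^\theta .
\end{equation}
The same implication holds with $Q^\eps$ in place of $Q$, and with $Q_y$ unchanged.

\medskip
\noindent\underline{\emph{Cheeger boundary conditions.}}
We prove $(T_1)$. Let $G$ be the bundle endomorphism with $\langle\cdot,\cdot\rangle_g=\langle G\cdot,\cdot\rangle_{g_y}$ for the $L^2$ products. Then $|G-1|\le C\eta^{\alpha/2}$ on $\supp\chi$. Put $v=\chi\w$. By Definition \ref{def:cheeger}, $v\in\D(d_y)$, and $Gv\in\D(d_y^*)$ with $d_y^*Gv=Gd^*v$.

Let $P$ be the orthogonal projection of $L^2(\C_y)$ onto the closure of the range of $d_y$, and set
\[
v'=v+P(G-1)v=Gv-(1-P)(G-1)v .
\]
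Since $d_yP=0$ and $d_y^*(1-P)=0$, we have $d_yv'=dv$ and $d_y^*v'=Gd^*v$. Consequently
\[
Q_y(v')\le(1+C\eta^{\alpha/2})Q(v),\qquad\|v'-v\|\le C\eta^{\alpha/2}.
\]
By \eqref{ims}, the form $\tilde\w=\chi(\rho/2)v'$ satisfies $(T_1)$. The proposition follows from \eqref{deficit}.

\medskip
\noindent\underline{\emph{The Friedrichs extension.}}
When $\nu=0$ occurs, $\|\w/r\|$ is not controlled by $Q$, and Lemma \ref{lem:fried} does not apply to $\chi\w$. We shall smooth $\w$ by the heat flow and then damp it near the singular set. This requires the bound that we are proving, so we argue by continuity. By downward induction on $b$, assume the proposition for all $b'>b$. Note that $\Omega^\eps_{b'}\le\Omega_{b'}$.

For $\eps>0$, Lemma \ref{lem:fried} shows that $\tilde\w=\chi\w$ satisfies $(T_K)$ for $Q^\eps$ with $K=\eps^{-1/2}$. By \eqref{deficit}, $I_b^\eps$ is finite and continuous, and it tends to $0$ as $\eta\to0$. We claim that $(T_K)$ holds for $Q^\eps$ with
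\begin{equation}\label{K}
K=e^{2I_b^\eps(\eta)}
\end{equation}
and with constants independent of $\eps$.

Let $\tau'=\Lambda^{-2}\tau$ and $v=e^{-\tau'^2\Delta^\eps}\w$. The spectral theorem gives
\[
\|v-\w\|\le\Lambda^{-2},\qquad Q(v)\le Q^\eps(\w).
\]
On $\supp\chi$ we have $r_{b-1}\approx R(y)$, so that $\tau'/r_{b-1}\le\eta$ for small $\eta$. In Lemma \ref{lem:osc} at scale $\tau'$, the indices below $b$ therefore do not occur, and those above $b$ contribute a constant. Write $\xi_l=x_l^{\tau'}$ for $0\le l\le m-2$. Since $\nu\ge0$, that lemma gives
\[
|v|\le CK\tau'^{-m/2}\prod_l\xi_l^{-(f_l-1)/2}\qquad\text{on }\supp\chi .
\]
The support of $\chi$ is covered by $C\Lambda^{3m}$ balls of radius $\tau'$. By Lemma \ref{lem:vol},
\begin{equation}\label{cells}
\int_{E^{\tau'}_I}|\chi v|^2\le CK^2\Lambda^{3m}\prod_l2^{-2i_l}.
\end{equation}

Set $a=\Lambda^{-3m-6}$, $a_l=a^{2^l}$ and $\psi=\prod_l\xi_l^{a_l}$. Then $0<\psi\le1$ and
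\[
|d\psi|\le C\psi\sum_l\frac{a_l}{r_l^{\tau'}},\qquad r_l^{\tau'}=\tau'\xi_0\cdots\xi_l .
\]
Summing \eqref{cells} over $I$ gives
\[
\tau^2\big\|\chi\psi v/r_l^{\tau'}\big\|^2\le CK^2\Lambda^{3m+4}(a_0\cdots a_l)^{-1}.
\]
The exponents were chosen so that $a_l^2/(a_0\cdots a_l)=a$. Hence
\[
\tau\big\|\chi|d\psi|v\big\|\le CK\Lambda^{-1},\qquad\tau\|\chi\psi v/r\|\le CK\Lambda^{L},
\]
where $L\geq0$ depends only on $m$. On $E_I^{\tau'}$ we have $1-\psi\le Ca\sum_l(1+i_l)$, so \eqref{cells} also gives $\|\chi(1-\psi)v\|\le CK\Lambda^{-2}$.

Now fix $\theta=\alpha/(2L+4)$, so that $\eta^{\alpha/2}\Lambda^L=\Lambda^{-2}$. By the product rule for $D$ and Lemma \ref{lem:fried}, the form $\tilde\w=\chi\psi v$ satisfies $(T_K)$. This proves the claim.

Combining \eqref{deficit} and \eqref{K}, and using the monotonicity of $I_b^\eps$, we obtain
\[
\Omega_b^\eps(\eta)\le C\eta^\theta e^{2I_b^\eps(\eta)},\qquad
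I_b^\eps(\eta)\le C_1\eta^\theta e^{2I_b^\eps(\eta)}
\]
for small $\eta$, uniformly in $\eps$. Choose a small $\eta_0$ with $C_1\eta_0^\theta e^2<1$. The continuous function $I_b^\eps$ starts at $0$ and cannot take the value $1$ on $(0,\eta_0]$. Thus $\Omega_b^\eps(\eta)\le C\eta^\theta$ for $\eta\le\eta_0$, uniformly in $\eps$.

Since $C_c^\infty$ is a core for $Q$, we have $\kappa^\eps(y,\tau)\to\kappa(y,\tau)$ as $\eps\to0$. This gives the same bound for $\Omega_b$. For $\eta\geq\eta_0$ the bound is trivial, which completes the induction.
\end{proof}

\begin{remark}\label{rem:T}
Once $I_b$ is known to be bounded, the proof of the claim \eqref{K} also applies with $\eps=0$. Thus $(T_1)$ holds for the Friedrichs extension as well.
\end{remark}

\subsection{Proof of the bound in Theorem \ref{thm:gauss}}

Let $t=\re\zeta/4\approx\tau^2$ and $h_q=\sigma(q)^j\nabla_q^jH(t,q,\cdot)$. Define $h_{\tilde q}$ likewise, with $l$ derivatives. By Lemma \ref{lem:osc} and Proposition \ref{prop:key},
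\begin{equation}\label{L2}
\|e^{\rho_q^2/16t}h_q\|\le C\tau^{-m/2}w_\tau(q).
\end{equation}
The quantity to be estimated is a pairing of $h_q$ with $e^{-\zeta'\Delta}h_{\tilde q}$. Here $\zeta'=\zeta-2t$ lies in a fixed sector $|\arg\zeta'|\le\vartheta'<\pi/2$.

We use Davies' perturbation method \cite{Da}. Let $\lambda\geq0$ and $\psi=\lambda\rho_{\tilde q}$. For $|\phi|\le\vartheta'$,
\[
\re\big(e^{i\phi}Q(e^{-\psi}v,e^{\psi}v)\big)\ge\cos\vartheta'\,\|Dv\|^2-2\lambda\|Dv\|\|v\|-\lambda^2\|v\|^2\ge-C\lambda^2\|v\|^2 .
\]
Hence $\|e^\psi e^{-\zeta'\Delta}e^{-\psi}\|\le e^{C\lambda^2t}$. We also have
\[
\psi\le\frac{\rho_{\tilde q}^2}{16t}+4\lambda^2t,\qquad
-\psi\le-\lambda\dist(q,\tilde q)+\frac{\rho_q^2}{16t}+4\lambda^2t .
\]
By \eqref{L2}, the pairing is at most $C\tau^{-m}w_\tau(q)w_\tau(\tilde q)e^{C\lambda^2t-\lambda\dist(q,\tilde q)}$. Optimizing in $\lambda$ proves the bound. \qed

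\section{Mapping properties of the heat operator}\label{s:map}

\subsection{Estimates for admissible weights}

We prove that (1) implies (3) in Theorem \ref{thm:main}. Put $\tau=|\zeta|^{1/2}$, and factor the weight as
\[
x^\beta=V_\tau\prod_b(x_b^\tau)^{\beta_b},\qquad
V_\tau=\prod_b\Big(\frac{\max(r_b,\tau)}{\max(r_{b-1},\tau)}\Big)^{\beta_b}.
\]
The functions $r_b$ are Lipschitz, so $V_\tau(\tilde q)\le CV_\tau(q)(1+\dist(q,\tilde q)/\tau)^C$. Moreover $w_\tau\le C\prod_b(x_b^\tau)^{\gamma_b}$.

Cover $M$ by balls of radius $\tau$ with bounded overlap. The left inequality in \eqref{range} allows us to apply Lemma \ref{lem:vol} with $a_b=\gamma_b+\beta_b$. Summing over the balls against the Gaussian in Theorem \ref{thm:gauss} gives
\begin{equation}\label{schur}
\sigma(q)^j\big|\nabla^je^{-\zeta\Delta}\w(q)\big|\le C_j\,x^\beta(q)\prod_bx_b^\tau(q)^{\gamma_b-\beta_b}\,\|\w\|_{x^\beta C^0_e}.
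\end{equation}
The product is at most $1$, by the right inequality in \eqref{range}. If $\w$ vanishes on $B(q,\ell)$, there is an additional factor $e^{-c\ell^2/\tau^2}$. Interpolating between integer orders, we obtain for real $l\geq0$
\begin{equation}\label{C0}
\|e^{-\zeta\Delta}\w\|_{l,q}\le C\,(1+r(q)/\tau)^l\,x^\beta(q)\,\|\w\|_{x^\beta C^0_e}.
\end{equation}
We now show that
\begin{equation}\label{refined}
\|e^{-\zeta\Delta}\w\|_{k+n,q}\le C\,(1+r(q)/\tau)^n\,x^\beta(q)\,\|\w\|_{x^\beta C^k_e},
\end{equation}
which implies \eqref{main}.

\medskip
\noindent\underline{\emph{Estimates near the singular set.}}
If $r(q)\le\tau$, then \eqref{refined} follows at once from \eqref{C0}.

\medskip
\noindent\underline{\emph{Estimates away from the singular set.}}
Let $\delta=\tau/r(q)<1$, and normalize so that $x^\beta(q)\|\w\|_{x^\beta C^k_e}=1$. Write $\w=\w'+\w''$, with $\w'$ supported in $3\mathbb B_q$ and $\w''$ vanishing on $2\mathbb B_q$. The additional Gaussian factor shows that $\w''$ contributes $O(\delta^N)$ for every $N$.

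Work in the rescaled coordinates at $q$. Mollify $\w'$ at scale $c\delta$, using a kernel whose moments of orders $1$ to $\lfloor k\rfloor$ vanish. The result $\w_1\in C_c^\infty(4\mathbb B_q)$ satisfies
\[
\|\w'-\w_1\|_{C^0}\le C\delta^k,\qquad\|\w_1\|_{C^l}\le C\delta^{k-l}\quad(l\ge k).
\]
By \eqref{C0}, the difference $\w'-\w_1$ contributes at most $C\delta^{-n}$.

In these coordinates, $\zeta\Delta$ is $\delta^2$ times a second-order elliptic operator with uniformly smooth coefficients. Choose an integer $N\geq1$ with $2N\ge k$, and write
\[
e^{-\zeta\Delta}\w_1=\sum_{i<N}\frac{(-\zeta\Delta)^i\w_1}{i!}+U,\qquad
U=\int_0^1\frac{(1-t)^{N-1}}{(N-1)!}\,e^{-t\zeta\Delta}(-\zeta\Delta)^N\w_1\,dt .
\]
Each term of the sum has $C^{k+n}$ norm at most $C\delta^{-n}$. Commuting $\Delta$ with the semigroup and using \eqref{C0} with $l=0$, we find $|(\zeta\Delta)^iU|\le C_i\delta^k$ on $2\mathbb B_q$ for every $i\ge0$. Interior elliptic estimates on balls of radius $c\delta$ then give $\|U\|_{k+n,q}\le C\delta^{-n}$. This proves \eqref{refined}.

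The semigroup law on $x^\beta C^k_e$ follows from that of the kernel by Fubini's theorem. Holomorphy in operator norm follows from the holomorphy of the kernel, the bound \eqref{main} and Cauchy's formula. Thus (1) implies (3), and (3) clearly implies (2).

\subsection{Necessity of the range of weights}

We pass to the tangent cone by an argument of Mosco type \cite{Mo}. Fix $y\in S_b$. For $\w\in C_c^\infty\Omega^p(\C_y)$, let $\w_\tau$ be its dilate to scale $\tau$, normalized to have the same $L^2$ norm. For small $\tau$ we regard $\w_\tau$ as a form on $M$.

\begin{lemma}\label{lem:limit}
As $\tau\to0$, we have $\langle e^{-\tau^2\Delta}\w_\tau,\w'_\tau\rangle\to\langle e^{-\Delta_y}\w,\w'\rangle$.
\end{lemma}

\begin{proof}
For $\lambda>0$,
\[
\langle(\lambda+\tau^2\Delta)^{-1}\w_\tau,\w_\tau\rangle=\max_{v\in\D(Q)}\big\{2\re\langle v,\w_\tau\rangle-\lambda\|v\|^2-\tau^2Q(v)\big\}.
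\]
The corresponding maximum on $\C_y$ equals $\langle(\lambda+\Delta_y)^{-1}\w,\w\rangle$ for every $\tau$. The maximizer on $M$ has $\|v\|^2+\tau^2Q(v)$ bounded. Applying $(T_1)$ to it (Remark \ref{rem:T}) shows that the upper limit of the left side is at most the maximum on $\C_y$.

For the reverse inequality in the Friedrichs case, test with dilates of compactly supported forms on $\C_y$. In the Cheeger case, use the construction of $(T_1)$ with the roles of $M$ and $\C_y$ exchanged.

Thus the resolvent pairings converge. The functions $\xi\mapsto(\lambda+\xi)^{-1}$ span a dense subspace of $C_0([0,\infty))$, so the spectral measures converge when tested against $e^{-\xi}$. Polarization finishes the proof.
\end{proof}

Write $\nu=\nu(y)$ and $\gamma=\gamma(y)$, and let $\varphi$ be a basis element in Proposition \ref{prop:model} of order $\nu$. Then
\begin{equation}\label{mode}
e^{-\Delta_y}(s^\gamma v\varphi)=s^\gamma(Tv)\varphi .
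\end{equation}
The kernel of $T$ with respect to $\tilde s^{2\nu+1}d\tilde s\,d\tilde u$ is the Euclidean heat kernel in $u$ at time $1$, multiplied by
\begin{equation}\label{lower}
\frac12(s\tilde s)^{-\nu}I_\nu\Big(\frac{s\tilde s}2\Big)e^{-(s^2+\tilde s^2)/4}\ge\frac{e^{-(s^2+\tilde s^2)/4}}{2^{2\nu+1}\Gamma(\nu+1)} .
\end{equation}
Here $I_\nu$ is the modified Bessel function, and the inequality keeps the first term of its power series.

We now prove that (2) implies (1). By downward induction, assume \eqref{range} for all $b'>b$. Put $V=\prod_{b'>b}x_{b'}^{\beta_{b'}}$, a function on $F$. In the chart at $y$, the weight $x^\beta$ is uniformly comparable to a constant multiple of $s^{\beta_b}V$. So (2) and Lemma \ref{lem:limit} give
\[
|\langle e^{-\Delta_y}\w,\w'\rangle|\le C\,\|s^{-\beta_b}V^{-1}\w\|_{L^\infty}\|s^{\beta_b}V\w'\|_{L^1},
\]
with $C$ independent of $y$. By duality and approximation,
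\begin{equation}\label{L1}
\|s^{\beta_b}Ve^{-\Delta_y}\w'\|_{L^1}\le C\|s^{\beta_b}V\w'\|_{L^1}\qquad\text{for all }\w'\in L^2 .
\end{equation}

In the same way, \eqref{L2} and Lemma \ref{lem:limit} give
\[
|e^{-\Delta_y}\w|\le C\|\w\|\prod_{b'>b}x_{b'}^{\gamma_{b'}}\qquad\text{on }\{1\le s\le2\}.
\]
In view of \eqref{mode} and \eqref{lower}, this shows that $|\varphi|\le C_y\prod_{b'>b}x_{b'}^{\gamma_{b'}}$. By the induction hypothesis and Lemma \ref{lem:vol} on $F$, we conclude that $0<\int_F|\varphi|V<\infty$.

Apply \eqref{L1} to $\w'=s^\gamma v\varphi$, where $v\geq0$ is smooth and compactly supported in $\{0<s<1\}$. The factor $\int_F|\varphi|V$ cancels. With $a=\beta_b+\gamma+f_b$, the bound \eqref{lower} yields
\[
\int_0^1s^a\,ds\int v\,\tilde s^{2\nu+1}d\tilde s\,d\tilde u\le C'\int v\,\tilde s^{a}\,d\tilde s\,d\tilde u .
\]
The constant $C'$ is independent of $y$, because $\nu$ stays in a compact subset of $(-1,\infty)$. Since $v$ is arbitrary and $2\nu+1-a=\gamma-\beta_b$,
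\[
\tilde s^{\,\gamma(y)-\beta_b}\int_0^1s^a\,ds\le C'\qquad(0<\tilde s<1).
\]
Letting $\tilde s\to0$ gives $\beta_b\le\gamma(y)$. Letting $\tilde s\to1$ gives $\beta_b+\gamma(y)+f_b+1\ge1/C'$. Taking the infimum over $y$ proves \eqref{range}, and with it Theorem \ref{thm:main}.

Finally, suppose that the bound of Theorem \ref{thm:gauss} held near $y$ with an exponent $\gamma'>\gamma(y)$. Lemma \ref{lem:limit} would then give $|e^{-\Delta_y}\w|=O(s^{\gamma'})$ as $s\to0$, locally uniformly in $u$ and in the interior of $F$. This would hold for $\w\in C_c^\infty$ with constants controlled by $\|\w\|$, and hence for all $\w\in L^2$. That contradicts \eqref{mode} and \eqref{lower}, and completes the proof of Theorem \ref{thm:gauss}.

\section{Strong continuity and semilinear parabolic equations}\label{s:short}

We prove Corollary \ref{cor}. Let $\w\in x^\beta C^0_e$ and fix $t>0$. Since $\beta_b<\gamma_b$ for all $b$, \eqref{schur} shows that every edge derivative of $e^{-t\Delta}\w$ is $O(x^\beta r^\delta)$ for some $\delta>0$. Cutting off with functions of $r$, we see that
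\[
e^{-t\Delta}\w\in x^\beta\mathring C^l_e\qquad\text{for every }l\geq0 .
\]
In particular, if $e^{-t\Delta}\w\to\w$ in $x^\beta C^k_e$, then $\w\in x^\beta\mathring C^k_e$.

Conversely, for $\w\in C_c^\infty\Omega^p(M)$ we have
\[
e^{-t\Delta}\w-\w=-\int_0^te^{-t'\Delta}\Delta\w\,dt',
\]
which is $O(t)$ in $x^\beta C^k_e$ by \eqref{main}. The uniform bound \eqref{main} extends the convergence to the closure. This proves (1).

For (2) we use \cite[Proposition 15.1.1]{Ta}, as in \cite{BDV}. It gives a unique short-time mild solution in $C([0,T];X)$ under three hypotheses:
\begin{itemize}
\item $e^{-t\Delta}$ is a strongly continuous semigroup on $X$;
\item $\Psi:X\to Y$ is locally Lipschitz;
\item $\|e^{-t\Delta}\|_{Y\to X}\le Ct^{-\lambda}$ for $0<t\le1$ and some $\lambda<1$.
\end{itemize}
The first holds by (1), and the second by assumption. We have just seen that $e^{-t\Delta}$ maps $Y$ into $X$, so the third holds with $\lambda=n/2$ by \eqref{main}. \qed

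\end{document}
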